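# Connected components in linear work and O(log d + log log n) time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhadi, Liu and Shi proved that connected components can be computed on an ARBITRARY CRCW PRAM with $O(m+n)$ work in $O(\log(1/\lambda)+\log\log n)$ time, where $\lambda$ is the smallest spectral gap of a component. We give a short proof of this theorem. The proof also gives linear work in $O(\log d+\log\log n)$ time, where $d$ is the largest diameter of a component. The only parallel algorithm we import is approximate compaction.

## 1. Introduction

Let $G$ be an undirected graph with $n$ vertices and $m$ edges, with loops and parallel edges allowed. We must label the vertices so that two of them get the same label exactly when they are connected. Among the components with at least two vertices, let $d$ be the largest diameter. Let $\lambda$ be their smallest spectral gap (the second smallest eigenvalue of the normalized Laplacian).

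**Previous results.** Linear work in $O(\log n)$ time is due to Gazit [8] and to Halperin and Zwick [11]. Sublogarithmic bounds first appeared in the stronger MPC model:

- $O(\log d\cdot\log\log n)$ rounds, by Andoni et al. [2];
- $O(\log(1/\lambda)+\log\log n)$ rounds for known $\lambda$, by Assadi, Sun and Weinstein [3];
- $O(\log d+\log\log n)$ rounds, by Behnezhad et al. [5].

Liu, Tarjan and Zhong [14] obtained the last bound on a PRAM with $O(m+n)$ processors, and hence with superlinear work. Farhadi, Liu and Shi [7] obtained linear work in $O(\log(1/\lambda)+\log\log n)$ time. We know of no other proof of their theorem, and of no improvement on it.

**Theorem.** *For every constant $c\ge1$ there is an ARBITRARY CRCW PRAM algorithm that, with probability at least $1-n^{-c}$, computes the connected components of $G$ with $O(m+n)$ work in time*
$$O\big(\min\{\log d,\ \log(1/\lambda)\}+\log\log n\big).$$
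*The algorithm is given neither $d$ nor $\lambda$.*

**What is new.** The bound in $\lambda$ is the main theorem of [7]. The proof there uses the algorithm of [14], both as a black box and through its internal analysis. It also uses matrix concentration, self-bounding functions, padded sorting, a search over guesses of $\lambda$, and a separate boosting of the success probability. We need none of these.

The bound in $d$ with linear work is, to our knowledge, new. On a complete binary tree, or on two equal cliques joined by an edge, it gives $O(\log\log n)$ time where [7] gives $O(\log n)$.

Two ideas make the proof short.

1. **Use a sample to create duplicate edges.** Sampling edges can destroy a small diameter [7, Appendix B], which is why [7] works to preserve the spectral gap. We never compute the components of the sample. Almost every edge has its ends within distance $O(\log n)$ in the sample (Section 3). In $O(\log\log n)$ time we make all such pairs equal or adjacent in a sparse graph. Almost all edges have then become loops or duplicates, and deleting those changes no distance.

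2. **Analyse graph squaring by a single metric.** Vertices have levels, and an edge gets length $4^{-i}$, where $i$ is the lower level of its ends. One round halves the length of every two-edge path (Section 5). This replaces the coin-passing analyses of [5, 7, 14].

**Borrowed ideas.** Doubly exponential budgets, two-hop edges and hooking to higher levels come from [2, 5]. Random promotion and hashing of neighbourhoods come from [14]. Lemma 1 is the sampling argument of Karger, Klein and Tarjan [13], applied to the greedy spanner [1]; a similar bound underlies the robust connectivity of Kapralov and Panigrahy [12]. Section 4 reproves Stage 1 of [7]. It uses a variant of Reif's random mating [15], the recursion of [13], and a two-phase scheme in the spirit of [6, 7, 8].

## 2. Conventions

**Model.** Words have $\Theta(\log(m+n))$ bits. Processors have arithmetic, shifts and random bits. Write conflicts may be resolved by an adversary who knows the whole past. Work counts every scheduled processor in every step, idle or not. A graph is stored as an array whose cells each hold an edge or are blank.

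**Parameters.** Logarithms are binary. Let $N$ be the least power of two with $N\ge m+n$. Let $\Lambda$ be the least power of two with $\Lambda\ge(c+4)\log N$, and put
$$n_0=N/\Lambda^{11}.$$
We may assume that $N$ is large and that $G$ has an edge that is not a loop.

The algorithm makes $O(\log N)$ random steps. Given the past, each fails with probability at most $N^{-c-1}$. So all of them succeed with probability at least $1-n^{-c}$. We write "w.h.p." for conclusions that hold when they succeed.

**The imported tool.** Besides the Chernoff and bounded differences inequalities, we use one classical result, which [7] also uses.

> **Approximate compaction** (Goodrich [10]; see also [4]). Suppose an array of length $M$ has at most $x$ marked cells. Their contents can be moved to distinct cells of an array of length $4x$ in $O(\log^*M)$ time and $O(M)$ work, with probability $1-2^{-M^{\Omega(1)}}$.

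**Merges.** A *merge* of a graph $G$ is a map $f$ on its vertices such that $f(u)=f(v)$ only if $u$ and $v$ are connected. The graph $f(G)$ has vertex set $f(V(G))$ and an edge $f(u)f(v)$ for each edge $uv$. Call a vertex *live* if it has a neighbour other than itself. The following facts are immediate.

- Vertices $u,v$ are connected in $G$ if and only if $f(u),f(v)$ are connected in $f(G)$.
- A merge increases no distance.
- Every live vertex of $f(G)$ is the image of a live vertex of $G$.
- Merges compose, and a merge of a spanning subgraph of $G$ is a merge of $G$.

We allow $u$ to move to $v$ while $v$ moves elsewhere. There are therefore no trees to maintain or flatten.

## 3. Most edges are short in a sample

A *$q$-sample* of $G$ is the spanning subgraph $S$ formed by $q$ cells drawn independently and uniformly from the array of $G$. An edge of $G$ is *far* if its ends are at distance more than $\Lambda$ in $S$, or are not connected in $S$.

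**Lemma 1.** *Let $G$ have array length $M$ and at most $\nu\le N$ live vertices. With probability at least $1-e^{-\nu/2}$, at most $4\nu M/q$ cells of $G$ hold far edges.*

*Proof.* Put $p=4\nu/q$; we may assume $p<1$. For the analysis, reveal the draws one at a time and grow a graph $F\subseteq S$, initially without edges. *Keep* a drawn edge if its ends are at distance more than $\Lambda$ in the current $F$. Then $F$ is simple and has no cycle of length at most $\Lambda$.

We claim that $F$ has fewer than $2\nu$ edges. Otherwise, repeatedly deleting vertices of degree at most 2 leaves a nonempty subgraph of minimum degree at least 3. From any of its vertices there are more than $N$ non-backtracking walks of length $\log N$. Two of them end at the same vertex. This gives a cycle of length at most $2\log N\le\Lambda$, a contradiction.

Call a draw a *success* if it is kept, or if at that moment at most $pM$ cells hold edges that would be kept. Given the past, each draw is a success with probability at least $p$. So the number of successes dominates a binomial variable with mean $pq=4\nu$. By the Chernoff bound, it is below $2\nu$ with probability at most $e^{-\nu/2}$.

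A far edge would have been kept at every moment, since $F\subseteq S$. So if more than $pM$ cells hold far edges, then every success is a kept edge, and there are fewer than $2\nu$ successes. ∎

## 4. Reducing the number of vertices

An *$r$-shrinker* takes a graph with array length $M$ and computes a merge that w.h.p. leaves at most $M/r$ live vertices. Its *overhead* is its work divided by $M$. In this section all array lengths, and all bounds $\nu$ on numbers of live vertices, are at least $N/\operatorname{polylog}N$. Each random step therefore fails with probability $\exp(-N^{\Omega(1)})$.

The merges in this section fix every vertex that does not occur in the array. We store such a merge $f$ by keeping in each cell both its original ends and its current ends. To apply $f$ to another array $E$, the cells of $E$ first write $\mathrm{img}[u]=u$ for their ends. The cells storing $f$ then write $\mathrm{img}[u]=f(u)$, and the cells of $E$ read the result. This takes constant time, and work linear in the two array lengths.

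**Lemma 2.** *For $1\le r\le\operatorname{polylog}N$ there is an $r$-shrinker $P_r$ whose time and overhead are $O(1+\log r)$.*

*Proof.* Let $U$ be the set of live vertices, with $|U|\le\nu$. By a concurrent write, each $v\in U$ elects an incident edge that is not a loop. Let $g(v)$ be its other end. The elected cell then tosses a fair coin for $v$. Put $f(v)=g(v)$ on heads and $f(v)=v$ on tails. This is a merge, and it costs constant time and overhead.

A vertex $v\in U$ is missing from $f(U)$ exactly when $v$ gets heads and all of $g^{-1}(v)$ get tails. This has probability $2^{-1-|g^{-1}(v)|}$. The average of $|g^{-1}(v)|$ over $U$ is 1, so convexity gives $\mathbb E|f(U)|\le 3|U|/4$.

Changing one coin changes $|f(U)|$ by at most 1. The bounded differences inequality gives
$$\Pr\big[\,|f(U)|>4\nu/5\,\big]\le e^{-2(\nu/20)^2/\nu}=e^{-\nu/200}.$$
Start with $\nu=2M$ and repeat this step $\lceil\log_{5/4}(2r)\rceil$ times. ∎

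Sampling removes the overhead.

**Lemma 3.** *Let $s\ge2$ be a power of two. Let $A$ be a $16s^2$-shrinker and $B$ an $r$-shrinker, with times $T_A,T_B$ and overheads $w_A,w_B$. Then there is an $(rs/2)$-shrinker with time $T_A+2T_B+O(\log^*N)$ and overhead $w_A+2w_B/s+O(1)$.*

*Proof.* Do the following, applying each merge to the whole graph.

1. Run $A$. At most $\nu=M/(16s^2)$ vertices remain live.
2. Draw an $(M/s)$-sample $S$ and run $B$ on it, obtaining a merge $f$. Let $X$ be the set of live vertices of $f(S)$.
3. Let $R$ consist of the current edges that are not loops and have an end outside $X$. Compact $R$ into an array of length $M/s$ and run $B$ on it, obtaining a merge $g$.

If $u,v$ are connected in $S$, then $f(u)$ and $f(v)$ are equal or both lie in $X$. So every edge of $R$ is the image of a far edge. By Lemma 1, w.h.p. $|R|\le4\nu s=M/(4s)$, as the compaction requires.

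After step 2, every edge that is not a loop lies in $R$ or has both ends in $X$. So every vertex that is live at the end is live in $g(R)$ or belongs to $g(X)$. There are at most $2(M/s)/r$ such vertices. Apart from the three calls, we use one compaction and a constant number of passes over the array. ∎

**Corollary 4.** *In $O(\log\log N)$ time and $O(N)$ work we can compute a merge of the input graph that w.h.p. leaves at most $n_0/4$ live vertices.*

*Proof.* Pad the input array to length $N$. Let $B_0=P_1$, and obtain $B_{j+1}$ from Lemma 3 with $s=16$, $A=P_{4096}$ and $B=B_j$. Then $B_j$ is an $8^j$-shrinker, and its time and overhead satisfy
$$T_{j+1}\le2T_j+O(\log^*N),\qquad w_{j+1}\le w_j/8+O(1).$$
Hence $T_j=O(2^j\log^*N)$ and $w_j=O(1)$.

Let $k$ be the least power of two with $k\ge\log\log N$, and let $j$ be least with $8^j\ge16k^2$. Then $T_j=O(k^{2/3}\log^*N)=O(k)$.

Apply Lemma 3 once more, with $s=k$, $A=B_j$ and $B=P_{4\Lambda^{11}}$. This $B$ has time and overhead $O(k)$. The result is a $4\Lambda^{11}$-shrinker with time $O(k)$ and overhead $O(1)$. ∎

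## 5. Making nearby vertices adjacent

**Lemma 5.** *Let $H$ be a graph on $[n_0]$ with array length $O(N/\Lambda^2)$. There are a number $L=O(\log\log N)$ and a process of up to $\Lambda$ rounds, each taking $O(1)$ time and $O(N/\Lambda)$ work. After round $t$ it holds a graph $H_t$ and a surjection $\varphi_t:[n_0]\to V(H_t)$ with the following properties.*

*(a) $H_t$ has array length $O(N/\Lambda^2)$.*

*(b) Vertices $u,v$ are connected in $H$ if and only if $\varphi_t(u),\varphi_t(v)$ are connected in $H_t$. In particular, $\varphi_t$ is a merge of $H$.*

*(c) W.h.p., for all $\rho\ge1$ and all $u,v$ at distance at most $\rho$ in $H$, the vertices $\varphi_t(u),\varphi_t(v)$ are equal or adjacent once $t\ge3\log\rho+6L$.*

### The process

Put $\alpha_0=0$ and $\alpha_{i+1}=\min\{\lfloor3\alpha_i/2\rfloor+1,\ \log n_0\}$, and let $a_i=n_0/2^{\alpha_i}$. Let $L$ be the first index with $a_L=1$. Then $L=O(\log\log N)$. Since $2\alpha_{i+1}\le3\alpha_i+2$,
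$$a_i^3/a_{i+1}^2\le4n_0. \tag{1}$$

For $0\le i\le L$, define the set of *names of level $i$* and a threshold by
$$W_i=\{i\}\times[\Lambda]\times[a_i],\qquad D_i=\Lambda^2a_i/a_{i+1}.$$
Every vertex of the current graph is a name. Initially $H_0=H$, with vertex $v$ named $(0,1,v)$. The *peers* of a vertex are its neighbours of the same level. Each name of level $i$ owns a fixed table with $\Lambda$ rows and $2D_i$ columns.

Round $t$ has three steps.

1. **Link.** Clear all tables. Each name $x$ of level $i$ draws independent uniform columns $\chi_1(x),\dots,\chi_\Lambda(x)\in[2D_i]$. For each vertex $y$, each peer $x$ of $y$ and each row $j$, write $x$ into position $(j,\chi_j(x))$ of the table of $y$. Then, for each pair of positions in a common table, append one cell to the edge array. This cell holds the edge $xz$ if the positions hold $x$ and $z$, and is blank if either position is empty.

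2. **Promote.** For each $i<L$, each of the $a_{i+1}$ fresh names $(i+1,t,\cdot)$ picks an independent uniform name in $W_i$. Every picked vertex is renamed to one of the names that picked it.

3. **Hook, twice.** In one hook, every vertex with a neighbour of higher level is mapped to one such neighbour, and every other vertex is mapped to itself. Replace the graph by its image under this map.

Let $H_t$ be the resulting graph, and let $\varphi_t$ be the composition of all renamings and hooks so far.

### Proof of Lemma 5

**Cost and (a).** By (1), the number of pairs of positions at level $i$ is at most
$$|W_i|\,(2\Lambda D_i)^2=4\Lambda^7a_i^3/a_{i+1}^2\le16\Lambda^7n_0.$$
Reserve $16\Lambda^7n_0$ processors and new cells for each of the $L+1\le\Lambda$ levels. A round appends at most $16N/\Lambda^3$ cells, so $\Lambda$ rounds append at most $16N/\Lambda^2$. This proves (a).

Writing the peers uses $\Lambda$ processors per edge cell. Promoting, hooking and updating $\varphi_t$ use one processor per name or cell. Every processor finds its task by arithmetic on its index. So a round takes $O(1)$ time and $O(N/\Lambda)$ work.

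**Part (b).** Linking joins only vertices with a common neighbour. Promotion is an injective renaming, and each hook is a merge.

**Part (c).** Fix the graph $H_{t-1}$ at the start of a round. Call a vertex of level $i$ *crowded* if it has more than $D_i$ peers. No vertex of level $L$ is crowded, since $D_L=\Lambda^2\ge|W_L|$. We need two events.

- *If $y$ is not crowded, every peer of $y$ appears in its table.* In each row, a given peer shares its column with another peer with probability at most $1/2$. So with probability at least $1-2^{-\Lambda}$ it is alone in its position in some row.

- *If $y$ is crowded, some peer of $y$ is promoted.* All picks miss the peers of $y$ with probability at most $(1-D_i/|W_i|)^{a_{i+1}}\le e^{-\Lambda}$.

By a union bound, the round violates one of these statements with probability at most $2N^22^{-\Lambda}\le N^{-c-1}$. Assume that both hold in every round.

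Give each edge the *length* $4^{-i}$, where $i$ is the lower level of its ends. Promotions and hooks never lower a level, so they never lengthen an edge.

**Claim.** *For every path $x,y,z$ in $H_{t-1}$, the images of $x$ and $z$ are joined in $H_t$ by a walk of at most half its length.*

Let $i$ be the lowest level among $x,y,z$.

*Case 1: all three have level $i$, and $y$ is not crowded.* The path has length $2\cdot4^{-i}$. Linking adds the edge $xz$, of length $4^{-i}$.

*Case 2: one of the three has level above $i$, or $y$ is crowded.* After promotion, $y$ or one of its neighbours has level above $i$. After the first hook, the image of $y$ has level above $i$. After the second hook, so do the images of $x$ and $z$. The path had length at least $4^{-i}$, and its image has length at most $2\cdot4^{-i-1}$. This proves the claim.

Now let $u,v$ be at distance at most $\rho$ in $H$. Suppose that $\varphi_t(u)$ and $\varphi_t(v)$ are neither equal nor adjacent. Then the same was true at all earlier times. Let $\delta_j$ be the least length of a path from $\varphi_j(u)$ to $\varphi_j(v)$ in $H_j$.

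For $j<t$, a path of length $\delta_j$ has at least two edges. If their number is odd, set aside the shorter of the first and last edges, which has length at most $\delta_j/2$. Split the rest into consecutive pairs and apply the claim to each pair. This gives $\delta_{j+1}\le\frac34\delta_j$. Since $(3/4)^3<1/2$,
$$4^{-L}\le\delta_t\le(3/4)^t\rho<2^{-t/3}\rho.$$
Hence $t<3\log\rho+6L$. ∎

## 6. The algorithm

**Proposition 6.** *W.h.p., the components can be computed with $O(N)$ work in $O(\log d+\log\log N)$ time.*

*Proof.* There are three steps.

**Step 1: few vertices.** Apply Corollary 4. Each vertex that is not live is the image of an entire component, so set it aside. Blank out the loops. Renumber the live vertices into $[n_0]$ by compaction, treating unused numbers as isolated vertices. The result $G_1$ has array length $N$, and its components have diameter at most $d$.

**Step 2: few edges.** Draw an $(N/\Lambda^2)$-sample $H$ of $G_1$. Run $\tau=3\log\Lambda+6L=O(\log\log N)$ rounds of Lemma 5 on $H$. The map $\varphi_\tau$ is a merge of $H$, and hence of $G_1$. Apply it to $G_1$.

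By Lemma 1, at most $4n_0\Lambda^2=4N/\Lambda^9$ edges of $G_1$ are far. By Lemma 5(c), every other edge is mapped to a loop or to an edge of $H_\tau$. By Lemma 5(a), it follows that

$$\varphi_\tau(G_1)\text{ has only }O(N/\Lambda^2)\text{ distinct edges that are not loops.}$$

By a concurrent write, rename each vertex to one of its preimages, so that the vertices again lie in $[n_0]$. Blank out the loops.

To remove duplicates, each cell holding an edge $uv$ with $u<v$ writes its index to entry $(u,v)$ of an $n_0\times n_0$ table. It survives only if it reads its own index back. The table needs no initialization, because only entries just written are read.

Compact the survivors. The result $G_2$ is a graph on $[n_0]$ with array length $O(N/\Lambda^2)$. Its components still have diameter at most $d$.

**Step 3: finish.** Start the process of Lemma 5 afresh on $G_2$. After each round, perform the following constant-time test, which does not alter the graph.

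Call a vertex a *leader* if no neighbour has a lexicographically larger name. Label each vertex by an adjacent leader if it has one, and by itself otherwise. Stop if both ends of every edge have the same label.

Each label lies in the component of its vertex. So when the test succeeds, the labels identify the components exactly.

By Lemma 5(b) and (c), every component is a clique after $\lceil3\log d\rceil+6L\le\Lambda$ rounds. A clique has exactly one leader, which is adjacent to all its other vertices. The test therefore succeeds by that round. The work of this step is at most $\Lambda\cdot O(N/\Lambda)=O(N)$.

Finally, each input vertex follows the maps of the three steps to its label. The vertices set aside in Step 1 serve as their own labels, kept distinct from those of Step 3. One more concurrent write replaces each label by an input vertex that carries it.

Steps 1 and 2 take $O(\log\log N)$ time, and Step 3 takes $O(\log d+\log\log N)$ time. Each uses $O(N)$ work. ∎

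*Remark.* The theorem makes no claim about space. Only the duplicate table spans more than $O(N)$ addresses. It can be replaced by parallel hashing [9], which [7] uses for the same purpose.

## 7. Proof of the theorem

We first recall the standard bound
$$d\le1+(2/\lambda)\ln(2m). \tag{2}$$
Let $\mathcal L$ be the normalized Laplacian of a component with at least two vertices, and put $Q=I-\mathcal L/2$. The matrix $Q$ has eigenvalue 1, with unit eigenvector $\psi$ given by
$$\psi(v)=\Big(\deg v\Big/\sum_w\deg w\Big)^{1/2}\ge(2m)^{-1/2}.$$
Its other eigenvalues lie in $[0,1-\lambda/2]$. Thus $Q^t(u,v)\ge1/(2m)-e^{-\lambda t/2}$, which is positive for $t>(2/\lambda)\ln(2m)$. But $Q^t(u,v)=0$ when $u$ and $v$ are at distance more than $t$. This proves (2).

**The case $m\le n^8$.** Here $\log\log N=O(\log\log n)$, and (2) gives $\log d=O(\log(1/\lambda)+\log\log n)$. The theorem follows from Proposition 6.

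**The case $m>n^8$.** This case arises only for multigraphs, and brute force handles it. Build the Boolean adjacency matrix, with ones on the diagonal. Put $b=\lceil\log n\rceil$ and $h=\lfloor(\log m)/(2b)\rfloor\ge2$. These numbers can be found in constant time by testing all shifts in parallel.

Sequences of $h$ vertices are encoded by $hb$-bit words, of which there are at most $\sqrt m$. With $h$ processors per word, test in constant time whether the sequence is a walk, and if so join its ends. This uses $O(m)$ work and preserves the components. By (2) and $\lambda\le2$, their diameters are now at most
$$d'=\lceil d/(h-1)\rceil\le\min\{d,\ O((\log n)/\lambda)\}.$$

Square the Boolean matrix until it stops changing, and label each vertex by the largest vertex adjacent to it. Each squaring, and the labelling, takes constant time and $O(n^3)$ work. The total is $O(1+\log d')$ time and $O(m+n^3\log n)=O(m)$ work. ∎
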